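\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Av}{\operatorname{Av}}

\title{Complementarity vs. Bell nonlocality:\\ Do more stations help?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been argued that complementarity alone excludes Bell's hidden variables, and that Bell tests are tests of local incompatibility. For qubits this thesis is a theorem: every incompatible family of measurements violates a Bell inequality once enough stations use it. We show that in higher dimension no number of stations fixed in advance is enough. For every $n$ we construct a device with $N$ binary observables whose incompatibility is essentially one quarter of the maximal value $\sqrt N$, while $n$ copies of it obey all Bell inequalities in all states. The incompatibility does not decrease with $n$, and $17$ observables suffice. We then construct an infinite row of such devices, of growing dimension, in which every finite set of stations has a local hidden variable model. Finally, a single device can be arbitrarily incompatible and still obey all full correlation inequalities for every number of stations. The case of a single device, all numbers of stations and all inequalities remains open.
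\end{abstract}

\section{Introduction}

Bell's model assigns simultaneous values to observables that cannot be measured together. Khrennikov \cite{Kh} concludes that the model conflicts with Bohr's complementarity before any inequality is derived, and that Bell experiments should be read as tests of complementarity. The mathematical basis is an equivalence for sharp observables \cite{Landau,KhNL}: the CHSH inequality can be violated exactly when the observables at each of the two stations fail to commute.

For general measurements this thesis has two parts:
\begin{itemize}
\item {\it Necessity:} a Bell violation requires incompatible measurements.
\item {\it Sufficiency:} incompatible measurements produce a Bell violation, given a suitable state and enough stations.
\end{itemize}
The first part is classical \cite{Fine}. This paper is about the second.

Sufficiency holds for a pair of binary measurements \cite{WPF}. With two stations it fails for larger families of qubit measurements \cite{BV,HQB}. Steffinlongo and Renner \cite{SR} recently showed that it fails for three noisy Pauli observables at all visibilities in $(1/\sqrt3,1/\sqrt2]$. However, Pl\'avala, G\"uhne and Quintino \cite{PGQ} proved that all these qubit counterexamples disappear when stations are added. Their theorem is the strongest form of the thesis known to us (section \ref{QB}). They asked whether it extends beyond qubits, and whether the number of stations can be bounded.

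We show that, beyond qubits, the number of stations admits no bound in terms of the number of settings and the amount of incompatibility. In fact, incompatibility of the largest possible order can be hidden from any prescribed number of identical stations (section \ref{ID}). If the devices may differ, it can be hidden from infinitely many stations at once (section \ref{ROW}). In section \ref{ONE} we treat one fixed device and an unlimited number of stations, for full correlation inequalities.

Sections \ref{CO} and \ref{BE} fix the terms. Section \ref{ROOT} explains the mechanism and its relation to earlier work on random matrices. The longer proofs are in Appendices 1--4.

\section{Complementarity}
\label{CO}

A {\it device} with $N$ settings is a tuple $A=(A_1,\dots,A_N)$ of Hermitian contractions on $\C^d$. Setting $j$ has outcomes $\pm1$ with effects $(1\pm A_j)/2$. We put $A_0=1$ and $\Omega=\{-1,1\}^N$.

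The device is {\it compatible} if there is a joint observable, that is, operators $M(y)\geq0$, $y\in\Omega$, with
\[
\sum_y M(y)=1,\qquad \sum_y y_jM(y)=A_j\quad(j=1,\dots,N).
\]
We measure complementarity by the compatibility norm \cite{BN2},
\[
I(A)=\inf\{\lambda>0:\ A/\lambda\ \text{is compatible}\}.
\]
The device is incompatible exactly when $I(A)>1$. In that case white noise has to reduce the visibility to $1/I(A)$ before a joint measurement exists. Every device satisfies $I(A)\leq\sqrt N$, and anticommuting sharp observables attain this value \cite{BN1}.

We need one standard lower bound. Let $G_1,\dots,G_N$ be Hermitian and write $y\cdot G=\sum_jy_jG_j$. If $M$ is a joint observable for $A/\lambda$, then
\[
\frac1\lambda\sum_j\Tr(G_jA_j)=\sum_y\Tr\big[(y\cdot G)M(y)\big]\leq d\max_y\|y\cdot G\|.
\]
Hence
\begin{equation}\label{wit}
I(A)\geq\frac{\sum_j\Tr(G_jA_j)}{d\,\max_{y\in\Omega}\|y\cdot G\|}.
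\end{equation}

\section{Bell}
\label{BE}

Let $n$ stations carry devices $A^1,\dots,A^n$. Bell's hidden variable can be taken to be the list of all outcomes, $x=(x^1,\dots,x^n)\in\Omega^n$. We put $x^l_0=1$, and for $J=(j_1,\dots,j_n)\in\{0,\dots,N\}^n$ we write
\[
x_J=x^1_{j_1}\cdots x^n_{j_n},\qquad A_J=A^1_{j_1}\otimes\dots\otimes A^n_{j_n}.
\]
A {\it Bell polynomial} of size $k$ and its quantum counterpart are
\[
W(x)=\sum_JW_Jx_J,\qquad W(A)=\sum_JW_J\otimes A_J,
\]
where the $W_J$ are Hermitian $k\times k$ matrices. Bell inequalities, including those with marginal terms, are the nonnegative polynomials of size $1$.

Let $\|W\|_\infty=\max_x\|W(x)\|$, and let $\Av$ denote the uniform average over signs. The functions $x_J$ are orthonormal. Therefore $W_J=\Av[x_JW(x)]$ and $\|W_J\|\leq\|W\|_\infty$.

\medskip

{\bf Locality.} {\it The arrangement $A^1,\dots,A^n$ is $k$-local if $W(A)\geq0$ for every Bell polynomial of size $k$ with $W(x)\geq0$ for all $x$. A device is $(n,k)$-local if the arrangement of $n$ copies of it is $k$-local.}

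\medskip

Removing stations or decreasing $k$ preserves this property. Its physical meaning is given by the usual duality.

\begin{lemma}\label{dual}
A $k$-local arrangement has a local hidden variable model in every state. This remains true if we add one station of dimension at most $k$ that performs arbitrary measurements.
\end{lemma}

\begin{proof}
Let $\rho$ be a state of the extra station and the $n$ devices. Let $\sigma_J$ be the partial trace of $\rho(1\otimes A_J)$ over the devices. The tuples $(\sum_xx_J\sigma(x))_J$ with $\sigma(x)\geq0$ form a convex cone. It is closed, because the component $J=0$ bounds every $\sigma(x)$. Its dual cone consists of the pointwise positive Bell polynomials.

For such a polynomial, $\sum_J\Tr(W_J\sigma_J)=\Tr(\rho W(A))\geq0$. By separation, $\sigma_J=\sum_xx_J\sigma(x)$ for some $\sigma(x)\geq0$.

Now draw $x$ with probability $\Tr\sigma(x)$. Station $l$ answers $x^l_j$ to setting $j$, and the extra station answers according to the state $\sigma(x)/\Tr\sigma(x)$. Expanding $\bigotimes_l(1+a_lA^l_{j_l})/2$ in the operators $A_J$ shows that this model reproduces all probabilities.
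\end{proof}

\section{Qubits: more stations always help}
\label{QB}

Theorem 1 of \cite{PGQ} states the following. For every finite incompatible family of qubit measurements there are a number $n$ and an $n$-qubit state such that $n$ stations using this family violate a Bell inequality.

Fix $N$ and $\lambda>1$. The qubit devices with $I(A)\geq\lambda$ form a compact set, and a violation persists under small changes of the devices. A finite subcover, or an accumulation point, then gives two consequences:
\begin{itemize}
\item {\bf Bounded detection:} some number $n(N,\lambda)$ of identical stations suffices for every such device.
\item {\bf Eventual detection:} every infinite row of such devices, identical or not, contains finitely many stations that violate a Bell inequality in some state.
\end{itemize}
Neither statement refers to the dimension, so both make sense for arbitrary devices. If Bell tests measured complementarity as such, one would expect both to hold in general. Both fail.

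\section{Higher dimension: no fixed number of stations is enough}
\label{ID}

Let $G_1,\dots,G_N$ be independent $d\times d$ GUE matrices. These are centered Hermitian Gaussian matrices with
\begin{equation}\label{gue}
\E\,(G_i)_{ab}(G_j)_{a'b'}=\delta_{ij}\delta_{ab'}\delta_{ba'}/d .
\end{equation}
The norm of each is close to $2$ for large $d$. So $G/2$ is, asymptotically, the largest multiple of $G$ that defines a device.

\begin{theorem}\label{main}
Let $N,n,k\geq1$, $0<\delta<1$, and
\begin{equation}\label{dim}
d\geq2\cdot10^7\,n^6k^3\,\big(2(N+1)/\delta\big)^{3n}.
\end{equation}
With probability at least $0.99$, the matrices $A_j=(1-\delta)G_j/2$ form an $(n,k)$-local device with
\[
I(A)\geq(1-\delta)^2\,\frac{\sqrt N}{4}.
\]
The probability tends to $1$ as $d\to\infty$.
\end{theorem}

The proof is in Appendices 1--3. The matrices are sampled once, and all stations use the same sample. The conclusion holds for all states and all inequalities simultaneously.

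The lower bound on $I(A)$ does not depend on $n$ or $k$. For $N=17$ and $\delta=0.01$ it exceeds $1.01$, so {\bf Bounded detection} already fails with $17$ binary observables. For every $N$, the bound is within a factor $4/(1-\delta)^2$ of the largest incompatibility that quantum theory allows.

For two and three identical qubit stations, gaps between the incompatibility and Bell thresholds were computed in \cite{PGQ}. For qubits such gaps must close as $n$ grows. Here the gap stays of order $\sqrt N$ for every $n$.

\section{An endless row of stations}
\label{ROW}

The parameter $k$ allows us to combine the devices of Theorem \ref{main}.

\begin{theorem}\label{row}
Let $N\geq1$ and $0<\delta<1$, and let $n_1,n_2,\dots$ be any positive integers. There are finite-dimensional devices $A^{(1)},A^{(2)},\dots$, each with $N$ settings and
\[
I(A^{(t)})\geq(1-\delta)^2\sqrt N/4,
\]
with the following property. Every finite arrangement that contains at most $n_t$ copies of $A^{(t)}$, for each $t$, has a local hidden variable model in every state.
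\end{theorem}

\begin{proof}
Put $k_1=1$. Given $k_t$, use Theorem \ref{main} to choose an $(n_t,k_t)$-local device $A^{(t)}$. Let $d_t$ be its dimension, and put $k_{t+1}=k_td_t^{\,n_t}$.

It suffices to treat the arrangement with exactly $n_t$ copies of $A^{(t)}$ for $t=1,\dots,r$. Let $W^{(0)}$ be a nonnegative scalar Bell polynomial for it. Let $W^{(t)}$ be the result of substituting the first $t$ groups of devices for their variables. This is a Bell polynomial of size $k_{t+1}$ in the remaining variables.

Suppose that $W^{(t-1)}$ is pointwise positive, and fix the variables of the groups after $t$. What remains is a pointwise positive polynomial of size $k_t$ in the variables of group $t$. By $(n_t,k_t)$-locality, substituting $A^{(t)}$ gives a positive matrix. Thus $W^{(t)}$ is pointwise positive.

By induction $W^{(r)}\geq0$, and Lemma \ref{dual} applies.
\end{proof}

So {\bf Eventual detection} fails too. The row is chosen once and for all, and every station in it can be as strongly incompatible as in Theorem \ref{main}. Still, no state and no finite set of stations violates a Bell inequality.

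\section{One device, any number of stations}
\label{ONE}

In Theorem \ref{row} each device is used finitely many times. We can remove this restriction for {\it full correlation inequalities},
\begin{equation}\label{xor}
\sum_{J\in\{1,\dots,N\}^n}W_J\Tr(\rho A_J)\leq\max_x\sum_{J\in\{1,\dots,N\}^n}W_Jx_J,\qquad W_J\in\mathbb R.
\end{equation}
This class contains the CHSH and Mermin inequalities and all XOR games.

\begin{theorem}\label{one}
For every $N\geq100$ there is a device $C$ with $N$ settings, in dimension $d=100N$, such that $I(C)\geq N^{1/4}/7$ and:
\begin{enumerate}
\item[(a)] for every $n$, any $n$ copies of $C$ satisfy all inequalities \eqref{xor} in all states;
\item[(b)] for every $n$, the device $C/(5n)$ is $(n,1)$-local.
\end{enumerate}
In particular, if $n\leq d^{1/4}/111$, then $C/(5n)$ is incompatible and its $n$ copies satisfy all Bell inequalities.
\end{theorem}

The proof is in Appendix 4. It uses the sum of squared correlations, as in the criterion of \.Zukowski and Brukner \cite{ZB}. This sum is bounded by the two-copy argument that Montanaro used for weak multiplicativity \cite{Mont}. For three noisy Pauli observables the same criterion allows $I=\sqrt{3/2}$. The point of (a) is that $I$ is unbounded.

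Part (b) complements Theorem \ref{main}. It hides less incompatibility, but the number of stations is polynomial in $d$ instead of logarithmic.

\section{The root of locality}
\label{ROOT}

Suppose that $L_1,\dots,L_N$ are isometries with orthogonal ranges, and put $\Pi=\sum_jL_jL_j^*$. Then
\begin{equation}\label{parent}
M(y)=2^{-N-1}\big[(1+y\cdot L)(1+y\cdot L)^*+(1-\Pi)^2\big]
\end{equation}
is a joint observable for the operators $(L_j+L_j^*)/2$.

Now regard the Gaussian entries of $G_j$ as field operators on a bosonic Fock space. Then $G_j=L_j+L_j^*$, and the $L_j$ are almost such isometries as long as few bosons are present. Moreover, the operators at different stations commute up to terms of order $1/d$, even though they are built from the same entries. So \eqref{parent} can be applied at all $n$ stations at once.

The resulting observable does not commute with the entries of $G$. It is therefore not a joint observable for any particular sample. What it gives is a very small probability that a Bell inequality {\it fixed in advance} is violated. For given $n$, a net of Bell inequalities has size independent of $d$, so a typical sample satisfies all of them. The witness in \eqref{wit} escapes this argument because it is built from the sample itself.

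Several ingredients have predecessors.
\begin{itemize}
\item Random matrices behave like free variables against small matrix coefficients, but not against their own complex conjugates. This goes back to Junge and Pisier \cite{JP} and to Haagerup and Thorbj\o rnsen \cite{HT}.
\item Bluhm, Lancien and Nechita \cite{BLN} proved that random measurements have incompatibility of maximal order. The case $n=1$ of Theorem \ref{main} belongs to the study of compatibility in subspaces \cite{Uola,LN}.
\item Fock space operators are used to bound Gaussian matrices in \cite{BKNPW}. Approximate Cuntz relations for matrices of creation operators appear in \cite{Shl}.
\item Norms of polynomials in {\it independent} GUE families on different tensor factors are treated in \cite{BC}. Identical stations need the same family on every factor, and we prove the required estimate directly.
\end{itemize}

\section{Concluding remarks}

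We have found that
\begin{itemize}
\item incompatibility of maximal order is consistent with Bell's model for any prescribed number of identical stations;
\item it is consistent with Bell's model for an infinite row of stations of growing dimension;
\item one device with arbitrarily large incompatibility can pass every full correlation test, however many stations use it.
\end{itemize}
The equivalence for sharp observables used in \cite{Kh,KhNL} is unaffected. For general measurements, however, complementarity at every station does not by itself exclude local hidden variables.

We have not decided whether {\it one} incompatible device can satisfy {\it all} Bell inequalities for {\it every} number of stations. By Theorem 2 of \cite{PGQ}, such a device would imply the existence of bound entangled states with negative partial transpose. These states have now been constructed \cite{Faisal}, but we do not know how to obtain the device from them. Theorem \ref{main} shows that, if no such device exists, the number of stations needed must grow with the dimension, even at fixed $N$ and with $I(A)$ bounded away from $1$.

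\section*{Appendix 1: Gaussian matrices and creation operators}

Let $\mathcal F$ be the algebraic bosonic Fock space over $\C^N\otimes\C^d\otimes\C^d$, with vacuum $\varphi_0$. Its annihilation operators satisfy
\[
[c_{jab},c^*_{j'a'b'}]=\delta_{jj'}\delta_{aa'}\delta_{bb'}.
\]
Let $e^l_{ab}$ be the matrix units at station $l$. On $(\C^d)^{\otimes n}\otimes\mathcal F$ define
\[
L^l_j=\frac1{\sqrt d}\sum_{a,b}e^l_{ab}\otimes c^*_{jab},\qquad \widehat G^l_j=L^l_j+L^{l*}_j .
\]

{\bf Moments.} The $(a,b)$ entry of $\widehat G^l_j$ is $(c^*_{jab}+c_{jba})/\sqrt d$. These entries commute, and their vacuum covariance is \eqref{gue}. By Wick's formula, all their vacuum moments equal the corresponding GUE moments.

Let $f(G)$ be a Hermitian $D\times D$ matrix whose entries are polynomials of degree at most $s$ in the entries of $G$. Let $P$ project onto the vectors with at most $sm$ bosons. The operator $f(\widehat G)$ adds at most $s$ bosons. Hence, for every $v\in\C^D$,
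\[
\E\|f(G)^mv\|^2=\|f(\widehat G)^m(v\otimes\varphi_0)\|^2=\|(Pf(\widehat G)P)^m(v\otimes\varphi_0)\|^2.
\]
Summing over an orthonormal basis gives
\begin{equation}\label{mom}
\E\Tr f(G)^{2m}\leq D\,\|Pf(\widehat G)P\|^{2m}.
\end{equation}

{\bf Different stations.} Let $l\neq s$, and let $F^{ls}=\sum_{a,b}e^l_{ba}e^s_{ab}$ be the flip of the two stations. The commutation relations give
\begin{equation}\label{cross}
[L^l_i,L^s_j]=0,\qquad [L^{l*}_i,L^s_j]=\delta_{ij}F^{ls}/d .
\end{equation}

{\bf One station.} We omit the index $l$. Normal ordering gives
\[
L_i^*L_j=\delta_{ij}+\frac1d\sum_{a,b,b'}e_{bb'}\otimes c^*_{jab'}c_{iab}.
\]
Let $R=(L_1,\dots,L_N)$ be the row operator, so that $R^*R$ is the block matrix $[L_i^*L_j]$. On vectors with $r$ bosons, the last formula reads
\[
R^*R=1+\frac1d\sum_{t=1}^r\ \sum_{i,j,b,b'}e_{ij}\otimes e_{bb'}\otimes(e_{ji}\otimes1\otimes e_{b'b})_t ,
\]
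where the subscript $t$ means action on the $t$-th boson. For each $t$ the inner sum is a unitary. It exchanges the block index and the station with the first and third indices of that boson. Thus $\|R^*R-1\|\leq r/d$ on this sector.

Put $\Pi=RR^*=\sum_jL_jL_j^*$. This operator preserves the boson number, and $\Pi^2-\Pi=R(R^*R-1)R^*$. For $q\leq d$, let $\eta=q/d$ and $\lambda=\sqrt{1+\eta}$. On vectors with at most $q$ bosons we obtain
\begin{equation}\label{cuntz}
\|R\|,\ \|R^*\|,\ \|L_j\|,\ \|L_j^*\|\leq\lambda,\qquad \|\Pi^2-\Pi\|\leq\lambda^2\eta,\qquad\|1-\Pi\|\leq1 .
\end{equation}

\section*{Appendix 2: An approximate joint observable for $n$ stations}

\begin{proposition}\label{prop}
Let $m\geq1$, and suppose that
\[
\beta:=3n^2(m+1)(N+1)^n/d\leq1/2.
\]
For every Bell polynomial $W$ of size $k$, with the same matrices $G_j/2$ substituted at all $n$ stations,
\[
\E\Tr W(G/2)^{2m}\leq k\,d^n\big((1+\beta)\|W\|_\infty\big)^{2m}.
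\]
\end{proposition}

\begin{proof}
Put $p=nm$, $q=p+n$, $\eta=q/d$ and $\lambda=\sqrt{1+\eta}$. Then $\beta=3n\eta(N+1)^n$, so $n\eta\leq1/12$. Let $P$ project onto the space $\mathcal H$ of vectors with at most $p$ bosons. Starting from $\mathcal H$, all products below involve only vectors with at most $q$ bosons. So \eqref{cuntz} applies to each factor.

Write $B^l_0=1$, $B^l_j=\widehat G^l_j/2$ for $j\geq1$, and $B_J=B^1_{j_1}\cdots B^n_{j_n}$. Each factor has norm at most $\lambda$ on the vectors concerned.

\medskip
{\it Step 1: positive operators.} The space $\mathcal H$ is invariant under $L^{l*}_j$ and under $D^l=1-\Pi^l$. Let $K^l_j$ be the restriction of $L^{l*}_j$ to $\mathcal H$. For $y\in\Omega$ and an operator $Z$ on $\mathcal H$, define
\[
\mathcal M^l_y(Z)=\tfrac12(1+y\cdot K^l)^*Z(1+y\cdot K^l)+\tfrac12D^lZD^l .
\]
These maps are completely positive. Therefore
\[
M(x)=\mathcal M^1_{x^1}\circ\dots\circ\mathcal M^n_{x^n}(1)\geq0\qquad(x\in\Omega^n).
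\]
The averages $\mathcal E^l_j=\Av_y[y_j\mathcal M^l_y]$ are
\begin{align*}
\mathcal E^l_0(Z)&=\tfrac12\Big(Z+\sum_iK^{l*}_iZK^l_i+D^lZD^l\Big),\\
\mathcal E^l_j(Z)&=\tfrac12\big(K^{l*}_jZ+ZK^l_j\big)\qquad(j\geq1),
\end{align*}
and $\Av[x_JM(x)]=\mathcal E^1_{j_1}\circ\dots\circ\mathcal E^n_{j_n}(1)$.

Each map $\mathcal E^l_j$ has norm at most $1+\eta$. For $j\geq1$ this follows directly from \eqref{cuntz}. For $j=0$ the map is completely positive, so its norm is that of
\[
\mathcal E^l_0(1)=1+\tfrac12\big((\Pi^l)^2-\Pi^l\big).
\]

\medskip
{\it Step 2: one station.} Fix $l$ and omit it from $L$, $\Pi$ and $D$. Let $Z=B^{l+1}_{j_{l+1}}\cdots B^n_{j_n}$, with $Z=1$ if $l=n$. We use $PL_iP=PL_i$ and $PL_i^*P=L_i^*P$. For $j\geq1$,
\[
\mathcal E^l_j(PZP)-PB^l_jZP=\tfrac12P[Z,L_j^*]P .
\]
For $j=0$, we use $1+\Pi+D^2=2+\Pi^2-\Pi$ and obtain
\[
\mathcal E^l_0(PZP)-PZP=\tfrac12P\Big((\Pi^2-\Pi)Z+\sum_iL_i[Z,L_i^*]-D[Z,\Pi]\Big)P ,
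\]
where
\[
[Z,\Pi]=\sum_i\big([Z,L_i]L_i^*+L_i[Z,L_i^*]\big).
\]

By \eqref{cross}, for $s>l$ the commutator of $B^s_{j_s}$ with $L_i$ or $L_i^*$ vanishes unless $i=j_s$. In that case it equals $\pm F^{ls}/(2d)$. The Leibniz rule therefore bounds each of the sums $\sum_i\|[Z,L_i]\|$ and $\sum_i\|[Z,L_i^*]\|$ by
\[
n\lambda^n/(2d)\leq\lambda^n\eta/2 .
\]
Together with \eqref{cuntz}, this gives, for every $j\geq0$,
\[
\|\mathcal E^l_j(PZP)-PB^l_jZP\|\leq\tfrac12\Big(\lambda^{n+2}\eta+\tfrac32\lambda^{n+1}\eta\Big)\leq\tfrac54\lambda^{n+2}\eta .
\]

\medskip
{\it Step 3: all stations.} Apply Step 2 for $l=n,n-1,\dots,1$. The remaining maps enlarge each error by at most $(1+\eta)^n$. Since $n\eta\leq1/12$, we have $\lambda^{n+2}\leq e^{1/8}$ and $(1+\eta)^n\leq e^{1/12}$. Hence, for every $J$,
\begin{equation}\label{approx}
\big\|\Av[x_JM(x)]-PB_JP\big\|\leq2n\eta .
\end{equation}
The case $J=0$ gives $\|\Av M\|\leq1+2n\eta$. As $M(x)\geq0$ and $-\|W\|_\infty\leq W(x)\leq\|W\|_\infty$, it follows that
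\[
\|\Av[W(x)\otimes M(x)]\|\leq(1+2n\eta)\|W\|_\infty .
\]
There are $(N+1)^n\geq2$ indices $J$, and $\|W_J\|\leq\|W\|_\infty$. So \eqref{approx} yields
\[
\Big\|\sum_JW_J\otimes PB_JP\Big\|\leq\big(1+2n\eta+2n\eta(N+1)^n\big)\|W\|_\infty\leq(1+\beta)\|W\|_\infty .
\]
Now apply \eqref{mom} with $s=n$ and $D=kd^n$.
\end{proof}

\section*{Appendix 3: Proof of Theorem \ref{main}}

Put
\[
\nu=(N+1)^n,\qquad\varepsilon=\frac1{10}\Big(\frac\delta2\Big)^n,\qquad m=\Big\lfloor\frac{\varepsilon d}{3n^2\nu}\Big\rfloor-1 .
\]
Under \eqref{dim} we have $m\geq1$, and $\beta\leq\varepsilon$ in Proposition \ref{prop}.

\medskip
{\bf All polynomials at once.} For a fixed $W$ with $\|W\|_\infty\leq1$, Markov's inequality gives
\begin{equation}\label{tail}
\Pr\big\{\|W(G/2)\|>(1+\varepsilon)^2\big\}\leq kd^n(1+\varepsilon)^{-2m}\leq kd^ne^{-\varepsilon m}.
\end{equation}
The Bell polynomials of size $k$ form a real normed space of dimension $k^2\nu$. Its unit ball has an $\varepsilon$-net with at most $(3/\varepsilon)^{k^2\nu}$ points. Put
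\[
\pi=(3/\varepsilon)^{k^2\nu}\,kd^ne^{-\varepsilon m}.
\]
Except with probability at most $\pi$, the linear map $W\mapsto W(G/2)$ is bounded by $(1+\varepsilon)^2$ on the net. Its norm is then at most $(1+\varepsilon)^2/(1-\varepsilon)\leq1+4\varepsilon$. That is,
\begin{equation}\label{unif}
\|W(G/2)\|\leq(1+4\varepsilon)\|W\|_\infty\qquad\text{for all }W .
\end{equation}

{\bf Exact locality.} Assume \eqref{unif}, and let $W(x)\geq0$ for all $x$. We may add a small multiple of the identity, which is removed at the end by continuity. After conjugating by $W_0^{-1/2}$, we may thus assume that the constant coefficient is $W_0=1$.

The average of $W$ over the $2^n$ points $(\pm x^1,\dots,\pm x^n)$ is $W_0$. Hence $0\leq W(x)\leq2^n$.

Let $W'$ be the polynomial obtained by replacing each $x^l_j$, $j\geq1$, with $(1-\delta)x^l_j$. Then $W(A)=W'(G/2)$ and
\[
W'=\sum_{S\subset\{1,\dots,n\}}(1-\delta)^{|S|}\,\delta^{\,n-|S|}\,\Av_{S^c}W ,
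\]
where $\Av_{S^c}$ averages over the stations outside $S$. All terms are positive, the weights sum to $1$, and the term $S=\emptyset$ equals $\delta^n$. Therefore $\delta^n\leq W'(x)\leq2^n$.

So $U=W'-\delta^n-2^{n-1}$ satisfies $\|U\|_\infty\leq2^{n-1}$. By \eqref{unif},
\[
W(A)=\delta^n+2^{n-1}+U(G/2)\geq\delta^n-2^{n+1}\varepsilon=\tfrac45\delta^n>0 .
\]
This proves $(n,k)$-locality. The choice $W=1\pm x^1_j$ shows that $\|A_j\|\leq1$, so $A$ is a device.

\medskip
{\bf Incompatibility.} For each $y\in\Omega$, the matrix $y\cdot G/\sqrt N$ is GUE. Apply Proposition \ref{prop} to it with one station, one setting, size $1$, $W=x^1_1$ and the same $m$. As in \eqref{tail},
\[
\max_y\|y\cdot G\|\leq2(1+\varepsilon)^2\sqrt N,
\]
except with probability at most $2^Nde^{-\varepsilon m}\leq\pi$.

The variable $d\sum_j\Tr G_j^2$ is chi-squared with $Nd^2$ degrees of freedom. By Chebyshev's inequality,
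\[
\sum_j\Tr G_j^2\geq(1-\varepsilon)Nd,
\]
except with probability at most $2/(\varepsilon d)^2$. Now \eqref{wit} and $3\varepsilon\leq\delta$ give
\[
I(A)\geq(1-\delta)\frac{1-\varepsilon}{(1+\varepsilon)^2}\frac{\sqrt N}4\geq(1-\delta)(1-3\varepsilon)\frac{\sqrt N}4\geq(1-\delta)^2\frac{\sqrt N}4 .
\]

{\bf The probability.} The total failure probability is at most $2\pi+2/(\varepsilon d)^2$. It tends to $0$ as $d\to\infty$, because $m$ grows linearly in $d$.

For the explicit bound, put $u=(2(N+1)/\delta)^n=\nu/(10\varepsilon)$, so that $u\geq4$. Write $d=k^3u^3w$. By \eqref{dim}, $\sqrt w\geq4200n^3$. We have
\[
\varepsilon m\geq\frac{\varepsilon^2d}{3n^2\nu}-1=\frac{\nu k^3uw}{300n^2}-1\geq14\,n\nu k^3u\sqrt w-1 .
\]
On the other hand, $\ln(3/\varepsilon)\leq\ln(30u)\leq2u$ and $\ln d\leq8ku\sqrt w$. Hence
\[
\ln2+k^2\nu\ln(3/\varepsilon)+\ln k+n\ln d\leq12\,n\nu k^3u\sqrt w .
\]
It follows that $2\pi\leq e^{1-\sqrt w}$. Also $\varepsilon d\geq w/10$. The failure probability is therefore below $0.01$. \hfill$\square$

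\section*{Appendix 4: Proof of Theorem \ref{one}}

{\bf The device.} Let $d=100N$, $m=5N-1$ and $q=2m+2$. Then $\lambda^2=1.1$ in \eqref{cuntz}. Put $H=\sum_jG_j\otimes G_j$. By \eqref{cross}, its Fock space version is
\[
\widehat H=\sum_j\big(L^1_jL^2_j+L^{1*}_jL^{2*}_j+L^1_jL^{2*}_j+L^2_jL^{1*}_j\big)+\frac NdF^{12}.
\]
Compress it to the vectors with at most $2m$ bosons. The first sum is a row of norm at most $\lambda$ times a column of norm at most $\lambda\sqrt N$. The second sum is its adjoint. The third and fourth sums are $R^1R^{2*}$ and $R^2R^{1*}$, each of norm at most $\lambda^2$. So, for $N\geq100$,
\[
\|P\widehat HP\|\leq1.1\,(2\sqrt N+2)+0.01\leq2.5\sqrt N .
\]
By \eqref{mom} and Markov's inequality, $\|H\|>4\sqrt N$ has probability at most $d^2\,2^{-m}$.

In the same way, $\|P(L_j+L_j^*)P\|\leq2.1$. So a GUE matrix has norm above $3$ with probability at most $d\,2^{-m}$. We apply this to the $N$ matrices $G_j$ and to the $2^N$ matrices $y\cdot G/\sqrt N$. We also use Chebyshev's inequality as in Appendix 3. Since
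\[
\big(d^2+(2^N+N)d\big)2^{-m}+200/d^2<1\qquad(N\geq100),
\]
there is a sample with
\[
\|H\|\leq4\sqrt N,\quad\max_j\|G_j\|\leq3,\quad\max_y\|y\cdot G\|\leq3\sqrt N,\quad\sum_j\Tr G_j^2\geq0.9Nd .
\]
Put $C_j=G_j/(2N^{1/4})$. These matrices are contractions, and $\|\sum_jC_j\otimes C_j\|\leq1$. By \eqref{wit}, $I(C)\geq0.15N^{1/4}\geq N^{1/4}/7$.

\medskip
{\bf Part (a).} For any state $\rho$ of $s$ stations,
\[
\sum_{J\in\{1,\dots,N\}^s}(\Tr\rho\,C_J)^2=\Tr\Big[(\rho\otimes\rho)\Big(\sum_jC_j\otimes C_j\Big)^{\otimes s}\Big]\leq1 ,
\]
where the tensor factors are reordered in the obvious way. Let $V$ be a scalar Bell polynomial in which every term involves exactly the same $s$ stations. The Cauchy--Schwarz inequality gives
\begin{equation}\label{l2}
\|V(C)\|\leq\Big(\sum_JV_J^2\Big)^{1/2}=(\Av V^2)^{1/2}.
\end{equation}
Such a polynomial changes sign when all variables of one of these stations do. So $(\Av V^2)^{1/2}\leq\|V\|_\infty=\max_xV(x)$, which proves \eqref{xor}.

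\medskip
{\bf Part (b).} Let $W\geq0$ be a nonzero scalar Bell polynomial, normalized so that $\Av W=1$. Write $W=\sum_SV^S$, where $V^S$ collects the terms that involve exactly the stations in $S$. Averaging over $\sigma\in\{-1,1\}^n$, we have
\[
V^S(x)=\Av_\sigma\Big[\Big(\prod_{l\in S}\sigma_l\Big)W(\sigma_1x^1,\dots,\sigma_nx^n)\Big].
\]
Since $W\geq0$, this gives $\Av|V^S|\leq1$.

Bonami's inequality \cite{Bonami} states that $\|f\|_4\leq3^{s/2}\|f\|_2$ for a polynomial $f$ of degree $s$ in independent uniform signs. With H\"older's inequality $\|f\|_2^3\leq\|f\|_1\|f\|_4^2$, it gives $\|f\|_2\leq3^s\|f\|_1$. So \eqref{l2} yields $\|V^S(C)\|\leq3^{|S|}$, and
\[
W\Big(\frac C{5n}\Big)\geq1-\sum_{S\neq\emptyset}\Big(\frac3{5n}\Big)^{|S|}=2-\Big(1+\frac3{5n}\Big)^n\geq2-e^{3/5}>0 .
\]
Finally, $I(C/(5n))\geq N^{1/4}/(35n)$. This exceeds $1$ when $n\leq(100N)^{1/4}/111$. \hfill$\square$

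\begin{thebibliography}{99}

\bibitem{Kh} A. Khrennikov, Quantum postulate vs. quantum nonlocality: Is Devil in $h$? arXiv preprint (March 2020).

\bibitem{Landau} L. J. Landau, On the violation of Bell's inequality in quantum theory. {\it Phys. Lett. A} {\bf 120}, 54 (1987).

\bibitem{KhNL} A. Khrennikov, Get rid of nonlocality from quantum physics. {\it Entropy} {\bf 21}, 806 (2019).

\bibitem{Fine} A. Fine, Hidden variables, joint probability, and the Bell inequalities. {\it Phys. Rev. Lett.} {\bf 48}, 291 (1982).

\bibitem{WPF} M. M. Wolf, D. P\'erez-Garc\'ia and C. Fern\'andez, Measurements incompatible in quantum theory cannot be measured jointly in any other no-signaling theory. {\it Phys. Rev. Lett.} {\bf 103}, 230402 (2009).

\bibitem{BV} E. Bene and T. V\'ertesi, Measurement incompatibility does not give rise to Bell violation in general. {\it New J. Phys.} {\bf 20}, 013021 (2018).

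\bibitem{HQB} F. Hirsch, M. T. Quintino and N. Brunner, Quantum measurement incompatibility does not imply Bell nonlocality. {\it Phys. Rev. A} {\bf 97}, 012129 (2018).

\bibitem{SR} A. Steffinlongo and M. J. Renner, An alternative approach to nonlocality: The one-sided Bell polytope. arXiv:2612.17107.

\bibitem{PGQ} M. Pl\'avala, O. G\"uhne and M. T. Quintino, All incompatible measurements on qubits lead to multiparticle Bell nonlocality. arXiv:2403.10564.

\bibitem{BN2} A. Bluhm and I. Nechita, A tensor norm approach to quantum compatibility. {\it J. Math. Phys.} {\bf 63}, 062201 (2022).

\bibitem{BN1} A. Bluhm and I. Nechita, Joint measurability of quantum effects and the matrix diamond. {\it J. Math. Phys.} {\bf 59}, 112202 (2018).

\bibitem{ZB} M. \.Zukowski and \v C. Brukner, Bell's theorem for general $N$-qubit states. {\it Phys. Rev. Lett.} {\bf 88}, 210401 (2002).

\bibitem{Mont} A. Montanaro, Weak multiplicativity for random quantum channels. {\it Commun. Math. Phys.} {\bf 319}, 535 (2013).

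\bibitem{JP} M. Junge and G. Pisier, Bilinear forms on exact operator spaces and $B(H)\otimes B(H)$. {\it Geom. Funct. Anal.} {\bf 5}, 329 (1995).

\bibitem{HT} U. Haagerup and S. Thorbj\o rnsen, Random matrices and $K$-theory for exact $C^*$-algebras. {\it Doc. Math.} {\bf 4}, 341 (1999).

\bibitem{BLN} A. Bluhm, C. Lancien and I. Nechita, Random measurements are almost maximally incompatible. arXiv:2507.20600.

\bibitem{Uola} R. Uola, T. Kraft, S. Designolle, N. Miklin, A. Tavakoli, J.-P. Pellonp\"a\"a, O. G\"uhne and N. Brunner, Quantum measurement incompatibility in subspaces. arXiv:2010.04048.

\bibitem{LN} F. Loulidi and I. Nechita, The compatibility dimension of quantum measurements. arXiv:2008.10317.

\bibitem{BKNPW} A. S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti and R. Wang, Matrix concentration and equivalent operators on Fock spaces. arXiv:2610.01982.

\bibitem{Shl} D. Shlyakhtenko, Failure of strong convergence of matrices with fermionic entries. arXiv:2606.28648.

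\bibitem{BC} S. Belinschi and M. Capitaine, Strong convergence of tensor products of independent G.U.E. matrices. arXiv:2205.07695.

\bibitem{Faisal} I. Faisal, Bound entanglement with negative partial transpose exists in every local dimension at least three. arXiv:2611.34921.

\bibitem{Bonami} A. Bonami, \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. {\it Ann. Inst. Fourier} {\bf 20}(2), 335 (1970).

\end{thebibliography}

\end{document}
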